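# Koszulity of Yang–Baxter algebras without nondegeneracy or idempotency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gateva-Ivanova and Majid proved that the Yang–Baxter algebra of a finite left nondegenerate idempotent solution is PBW, hence Koszul. We prove Koszulity for every finite solution with $r^{m+1}=r^m$ over any field, and for every finite solution with $r^{m+2}=r^m$ in characteristic zero. No nondegeneracy is assumed. Both results follow from a spectral criterion for arbitrary linear braidings, which also shows that the associated Nichols algebra is quadratic. We extend their basis, Veronese and Segre theorems to the first class. Without nondegeneracy, "Koszul" cannot be improved to "PBW", even for idempotent solutions.

## 1. Introduction

Let $V$ be a finite-dimensional vector space over a field $k$. A *braiding* is a linear map $\Psi$ on $V\otimes V$ with $\Psi_1\Psi_2\Psi_1=\Psi_2\Psi_1\Psi_2$, where $\Psi_i$ acts on tensor factors $i,i+1$. It need not be invertible. Put
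$$S(\Psi)=T(V)/(\operatorname{im}(1-\Psi)),\qquad \Lambda(\Psi)=T(V)/(\ker(1-\Psi)).$$

A *solution* is a finite set $X$ with a map $r:X^2\to X^2$ satisfying the braid relation. Its *Yang–Baxter algebra* is $A(X,r)=S(\Psi)$, where $\Psi$ linearises $r$. This is the algebra of the graded monoid $M=\langle X\mid xy=r(xy)\rangle$. The solution is *left nondegenerate* if, for each $x$, the first letter of $r(xy)$ is a bijective function of $y$. The *period* of $r$ is the least $p\ge1$ such that $r^{m+p}=r^m$ for some $m$.

### Previously known results

Gateva-Ivanova and Majid [GM, Theorem 3.5] proved the following for a left nondegenerate idempotent solution on $X=\{x_1,\dots,x_n\}$.

> $(\ast)$ $A(X,r)$ is PBW. Its reduced deg-lex Gröbner basis has the form $\{x_ix_j-x_1x_{k_{ij}}:i\ge2\}$, its normal basis is $\{1\}\cup\{x_1^{d-1}x_j\}$, and its Hilbert series is $(1+(n-1)t)/(1-t)$.

For this class they also determined Veronese subalgebras and Segre products, and showed that the global dimension is infinite for $n\ge2$. They proved that the Nichols algebra of $-\Psi$ is quadratic when $\Psi^2=\Psi$. The other relevant results known to me are these.

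* For arbitrary idempotent solutions, Lebed [L] obtained normal forms and a small complex computing Hochschild homology; see also [DG]. Koszulity in that case follows from this work, and I do not claim it as new.
* For Hecke braidings with semisimple Hecke algebras, including involutive braidings in characteristic zero, $S(\Psi)$ and $\Lambda(\Psi)$ are Koszul [Gu] and the Nichols algebra is quadratic [AS]. Skryabin [Sk] treats roots of unity under an extra hypothesis. Nondegenerate involutive solutions give Koszul algebras over any field [GV].
* The Nichols algebra is quadratic when $\Psi$ is a self-adjoint contraction [JPS].
* For a left nondegenerate solution whose algebra is right Noetherian, finite global dimension is equivalent to $r^2=\mathrm{id}$ [CJKV].

In all these Koszulity theorems the braiding satisfies a quadratic equation. Braverman [Br, §1.6] proposed extending the involutive result to a broader class of Yang–Baxter operators.

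### New results

Call $f\in k[t]$ *nonresonant* if no nonempty product of its roots in $\bar k$, with repetitions allowed, equals $1$. Zero may be a root, and roots may be multiple.

**Theorem A.** *Let $\Psi$ be a braiding with $g(\Psi)f(\Psi)=0$, where $f$ is nonresonant and either*

*(a) $g=t-1$, or*

*(b) $g=t^2-1$ and $\operatorname{char}k=0$.*

*Then $S(\Psi)$ and $\Lambda(\Psi)$ are Koszul, $\Lambda(\Psi)$ is the Nichols algebra of $-\Psi$, and $\dim\operatorname{Tor}^{S(\Psi)}_d(k,k)=\dim\Lambda(\Psi)_d$ for all $d$.*

Idempotent braidings are the case $f=t$ of (a). Hecke braidings with parameter not a root of unity are the other cases of (a) with $\deg f=1$. Case (b) contains the finite-dimensional case of [JPS].

Theorem A also covers the operators in Braverman's proposal. Let $V$ be a simple $U_q(\mathfrak g)$-module of highest weight $\lambda$, with $q$ generic, and normalise its braiding to be $1$ on $V(2\lambda)\subset V\otimes V$. By the Drinfeld–Reshetikhin formula, $\Psi^2$ acts on a component $V(\nu)$ by $q^{c(\nu)-c(2\lambda)}$, where $c(\nu)=(\nu,\nu+2\rho)$. The exponent is negative for $\nu\ne2\lambda$, so (a) holds.

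For solutions we take $f=t^m$. Call a word *stable* if each of its factors of length two is fixed by $r$.

**Theorem B.** *Let $(X,r)$ be any solution of period $1$, let $k$ be any field, and let $A=A(X,r)$.*

1. *$A$ is Koszul and the stable words form a basis. The dimension of $\operatorname{Tor}^A_d(k,k)$ is the number of words of length $d$ with no fixed factor of length two.*
2. *For every $d\ge1$, the induced solution $(M_d,r^{(d)})$ has period $1$, and the natural map from $A(M_d,r^{(d)})$ to the Veronese subalgebra $A^{(d)}$ is an isomorphism.*
3. *For every solution $(Y,r')$, the natural map from the Yang–Baxter algebra of the product solution $X\times Y$ to the Segre product $A\circ A(Y,r')$ is an isomorphism. Only solutions $(X,r)$ of period $1$ have this property.*
4. *If $r$ is left nondegenerate, then $(\ast)$ holds if and only if $x_1x_1,\dots,x_1x_n$ are distinct in $M_2$.*

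The condition in (4) is automatic for idempotent $r$, so Theorem B recovers $(\ast)$ in the case treated in [GM].

**Theorem C.** *Let $(X,r)$ be any solution of period at most $2$, and let $\operatorname{char}k=0$. Then $A(X,r)$ is Koszul. If $r$ is left nondegenerate, then $A(X,r)$ has the Hilbert series and Betti numbers of a commutative quadratic monomial algebra on $X$, and it has finite global dimension if and only if $r^2=\mathrm{id}$.*

These results are sharp in three ways.

**Theorem D.**

1. *There is an idempotent solution on $46$ elements whose algebra, over any field, has no quadratic Gröbner basis for any basis of $kX$ and any monomial order.*
2. *For each prime $p\ge5$ there is a solution with $r^3=r$ whose algebra is not Koszul in characteristic $p$.*
3. *There is a solution with $r^3=\mathrm{id}$ whose algebra is not Koszul in characteristic zero.*

Part (3) is a direct consequence of a theorem of Roos and is included for completeness.

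## 2. Proof of Theorem A

We show that the bar complex of $S(\Psi)$ is a retract of a complex whose cohomology can be computed in the positive braid monoid. Lemma 1 is a form of the exactness of Squier's resolution [Sq]. Bar complexes of quantum shuffle algebras are related to braid group homology in [ETW], and the full twist is used to study relations of Nichols algebras in [F].

### Notation

Fix $d\ge2$ and put $I=\{1,\dots,d-1\}$. Let $B$ be the positive braid monoid on generators $s_i$, $i\in I$. For $\sigma\in\mathfrak S_d$, let $T_\sigma\in B$ be the lift of a reduced expression.

For $J\subseteq I$, let $B_J$ and $\mathfrak S_J$ be the parabolic submonoid and subgroup. Let $\omega_J$ be the longest element of $\mathfrak S_J$, and put
$$\Delta_J=T_{\omega_J},\qquad R=kB,\qquad R_J=kB_J.$$
We use these standard facts [BS].

* $B$ is cancellative and graded by length.
* $\bigcap_{i\in J}s_iB=\Delta_JB$, and $\Delta_J^2$ is central in $B_J$.
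* Each $b\in B$ is uniquely $b_Jb'$ with $b_J\in B_J$ and $b'\notin\bigcup_{i\in J}s_iB$. Hence $R$ is a free left $R_J$-module.

Make $W=V^{\otimes d}$ a right $R$-module with $s_i$ acting as $\Psi_i$. The degree $d$ part of the Nichols algebra of $-\Psi$ is $W/\ker\mathfrak a$, where
$$\mathfrak a=\sum_{\sigma\in\mathfrak S_d}(-1)^{\ell(\sigma)}T_\sigma .$$

A commutative cube of vector spaces $(Y_J)_{J\subseteq I}$ gives a cochain complex $C(Y_\bullet)$. Its degree $p$ term is $\bigoplus_{|J|=p}Y_J$, and its differential is the signed sum of the maps $Y_J\to Y_{J\cup\{i\}}$.

Let $k$ be the trivial module, on which every $s_i$ acts as $1$, and put
$$C=C(W\otimes_{R_\bullet}k).$$
Write $S=S(\Psi)$. If $(d_1,\dots,d_j)$ is the composition of $d$ determined by $J$, so that $j=d-|J|$, then
$$W\otimes_{R_J}k=W\Big/\sum_{i\in J}W(1-s_i)=S_{d_1}\otimes\dots\otimes S_{d_j}.$$
Thus $C$ is the degree $d$ part of the reduced bar complex of $S$, and
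$$H^p(C)=\operatorname{Tor}^S_{d-p,\,d}(k,k),\qquad H^0(C)=\bigcap_{i\in I}W(1-s_i).\tag{1}$$

### Free coefficients

Let $\varepsilon:W\otimes R\to W$ send $w\otimes b$ to $w$ for $b\in B$.

**Lemma 1.** *The complex $C(W\otimes_{R_\bullet}R)$ has no cohomology in positive degrees, and $\varepsilon$ maps its $H^0$ onto $W\mathfrak a$.*

*Proof.* Let $N_i\subseteq W\otimes R$ be the image of
$$\delta_i:\ w\otimes b\mapsto w\otimes s_ib-ws_i\otimes b.$$
Then $W\otimes_{R_J}R=(W\otimes R)/\sum_{i\in J}N_i$.

For $b\in B$ put $D(b)=\{i:b\in s_iB\}$. With $D=D(b)$, write $b=\Delta_Db'$ and define
$$\xi(w,b)=\sum_{\sigma\in\mathfrak S_D}(-1)^{\ell(\sigma)}\,wT_\sigma\otimes T_{\sigma^{-1}\omega_D}\,b'.$$
This equals $w\otimes b$ plus terms whose second factor is shorter. So the $\xi(w,b)$, with $w$ in a basis of $W$ and $b\in B$, form a basis of $W\otimes R$.

We claim that $N_i$ is spanned by those $\xi(w,b)$ with $i\in D(b)$. First let $i\in D$, and let $\tau_i=(i\ \,i+1)$. If $\sigma\in\mathfrak S_D$ and $\ell(\sigma\tau_i)>\ell(\sigma)$, then
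$$T_{\sigma\tau_i}=T_\sigma s_i,\qquad T_{\sigma^{-1}\omega_D}=s_iT_{(\sigma\tau_i)^{-1}\omega_D}.$$
The terms indexed by $\sigma$ and $\sigma\tau_i$ therefore add up to $\pm\delta_i(wT_\sigma\otimes T_{(\sigma\tau_i)^{-1}\omega_D}b')$. Hence $\xi(w,b)\in N_i$.

Conversely, by cancellativity, the component of greatest length of a nonzero element of $N_i$ lies in $W\otimes s_iR$. Subtracting a combination of the $\xi(w,b)$ with $i\in D(b)$ removes that component and stays in $N_i$. Induction on length proves the claim.

The complex is therefore a direct sum indexed by the pairs $(w,b)$. The summand for $(w,b)$ has one basis vector for each $J\subseteq I\setminus D(b)$, and is the augmented cochain complex of a simplex. It is acyclic unless $D(b)=I$. In that case it is $k\,\xi(w,b)$ in degree $0$, and $\varepsilon\xi(w,b)=w\mathfrak a$. ∎

### The full twist

Put $Z_J=\sum_{i\in J}Wg(s_i)R_J$. This is an $R_J$-submodule of $W$, and it increases with $J$.

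**Lemma 2.** *$\operatorname{Tor}^{R_J}_j(Z_J,k)=0$ for all $j\ge0$.*

*Proof.* We may assume $J\neq\emptyset$. Let $z=\Delta_J^2$. Since $z$ is central, $W=W'\oplus W''$ as $R_J$-modules, with $z-1$ nilpotent on $W'$ and invertible on $W''$. Every $s_i$ with $i\in J$ occurs in $z$, so
$$1=\det(z|_{W'})=\prod_{i\in J}\det(s_i|_{W'})^{a_i}\qquad\text{with all }a_i\ge1.$$

Each eigenvalue of $s_i$ is either $\pm1$ or a root of $f$. If a root of $f$ occurred on $W'$, squaring this identity would express $1$ as a nonempty product of roots of $f$. So $f(s_i)$ is invertible on $W'$, and therefore $g(s_i)=0$ on $W'$, for every $i\in J$.

It follows that $Z_J\subseteq W''$, so $z-1$ is invertible on $Z_J$. A central element acts on Tor in the same way through either argument. Thus $z-1$ acts on $\operatorname{Tor}^{R_J}_j(Z_J,k)$ both invertibly and as zero. ∎

### The retraction

Choose a free resolution $F\to k$ of left $R$-modules with $F_0=R$ and $F_0\to k$ the augmentation. It is also a free resolution over every $R_J$. Form the double complexes
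$$K^{p,-j}=\bigoplus_{|J|=p}W\otimes_{R_J}F_j,\qquad \bar K^{p,-j}=\bigoplus_{|J|=p}(W/Z_J)\otimes_{R_J}F_j .$$
Both have finitely many columns. Since $g(1)=0$, we have $(W/Z_J)\otimes_{R_J}k=W\otimes_{R_J}k$. So there are natural maps
$$\operatorname{Tot}K\longrightarrow\operatorname{Tot}\bar K\xrightarrow{\ \pi\ }C.$$
The first is a quasi-isomorphism: it is surjective, and its kernel has columns $\bigoplus_{|J|=p}Z_J\otimes_{R_J}F$, which are acyclic by Lemma 2.

The map $\pi$ has a section. Define $e\in R=F_0$ by
$$e=1\quad\text{in case (a)},\qquad e=\frac1{d!}\sum_{\sigma\in\mathfrak S_d}T_\sigma\quad\text{in case (b)}.$$
In case (b), $e\in(1+s_i)R$ for every $i$. So in both cases $e$ has augmentation $1$, and $(s_i-1)e=g(s_i)e_i$ for some $e_i\in R$. For $i\in J$ we get, in $(W/Z_J)\otimes_{R_J}F_0$,
$$w(s_i-1)\otimes e=w\otimes(s_i-1)e=wg(s_i)\otimes e_i=0.$$
Hence $w\mapsto w\otimes e$ defines maps $W\otimes_{R_J}k\to(W/Z_J)\otimes_{R_J}F_0$. They commute with the cube maps, and the differential of $F$ is zero on $F_0$. So they form a chain map $C\to\operatorname{Tot}\bar K$, which is a section of $\pi$. Consequently
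$$H^p(\operatorname{Tot}K)\to H^p(C)\quad\text{is surjective for all }p.\tag{2}$$

Each row of $K$ is a direct sum of copies of the complex in Lemma 1. So the subcomplex formed by the kernels of $K^{0,-j}\to K^{1,-j}$ is quasi-isomorphic to $\operatorname{Tot}K$. It lies in degrees $\le0$, and its degree $0$ term is the $H^0$ of Lemma 1. On that term the map to $C$ is $\varepsilon$. By (1), (2) and Lemma 1,
$$\operatorname{Tor}^S_{j,d}(k,k)=0\ \ (j<d),\qquad \operatorname{Tor}^S_{d,d}(k,k)=\bigcap_i\operatorname{im}(1-\Psi_i)=\operatorname{im}\mathfrak a.\tag{3}$$
Since $d$ was arbitrary, $S(\Psi)$ is Koszul.

The transpose $\Psi^*$ satisfies the same hypotheses. The algebra $\Lambda(\Psi)$ is the quadratic dual of $S(\Psi^*)$, so it is Koszul [PP, Chapter 2]. The transpose of $\mathfrak a$ for $\Psi$ is $\mathfrak a$ for $\Psi^*$, because $\ell(\sigma)=\ell(\sigma^{-1})$. Taking annihilators in (3) for $\Psi^*$ gives
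$$\ker\mathfrak a=\sum_i\ker(1-\Psi_i).$$
So $\Lambda(\Psi)$ is the Nichols algebra of $-\Psi$. Finally, by (3),
$$\dim\Lambda(\Psi)_d=\operatorname{rank}\mathfrak a=\dim\operatorname{Tor}^S_d(k,k).\qquad∎$$

## 3. Proofs of Theorems B and C

Let $r_i$ act on letters $i,i+1$ of words in $X^d$, and write $\Delta_d$ for the half twist on $d$ strands. Since $X^d$ is finite, some power $E=\Delta_d^{2N}$ with $N\ge1$ acts idempotently. Call its image the *core* of $X^d$. The next lemma extends Lebed's normalisation by $\Delta_d$ in the idempotent case [L].

**Lemma 3.** *For any solution, the core is the largest subset of $X^d$ that every $r_i$ permutes. The elements of $M_d$ correspond bijectively to the orbits on the core of the group generated by the $r_i$.*

*Proof.* Each $r_i$ commutes with $E$, so it preserves the core. On the core $E$ is the identity, and $E$ is a product of the $r_i$ in which each occurs. So each $r_i$ permutes the core. Conversely, on a subset permuted by all the $r_i$, the map $E$ is an idempotent permutation, hence the identity.

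The words $w$ and $E(w)$ are equal in $M$, and $E(r_iw)=r_iE(w)$. So two words are equal in $M$ exactly when their images under $E$ lie in the same orbit. ∎

### Proof of Theorem B

(1) Suppose $r^{m+1}=r^m$. Each $r_i$ is bijective on the core, so it is the identity there. By Lemma 3 the core is exactly the set of stable words, and each element of $M$ has a unique stable representative.

Theorem A(a) applies with $f=t^m$, so $A$ is Koszul. The space $\ker(1-\Psi)=\operatorname{im}\Psi^m$ is spanned by the fixed pairs. So $\Lambda(\Psi)$ is the monomial algebra with these relations, which gives the Betti numbers.

(2) The induced solution $r^{(d)}$ on $M_d\times M_d$ is given by the positive braid $\beta$ that passes the first $d$ strands across the last $d$; see [GM, §6.2] and [L, §2]. We have $\Delta_{2d}=(\Delta_d\times\Delta_d)\beta$, and $\Delta_d\times\Delta_d$ does not change the classes of the two halves of a word. So $\Delta_{2d}$ also induces $r^{(d)}$.

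Hence some power of $r^{(d)}$ sends $(u,v)$ to the two halves of the stable word for $uv$. That pair is fixed by $r^{(d)}$, since every braid fixes a stable word. So $r^{(d)}$ has period $1$, and $(u,v)$ is fixed exactly when the stable words for $u$ and $v$ concatenate to a stable word.

Stable words of length $j$ over $M_d$ thus correspond to stable words of length $jd$ over $X$. By (1), the natural map takes a basis bijectively to a basis.

(3) Use a common exponent $N$ for $X$ and $Y$. The core of $(X\times Y)^d$ is then the product of the two cores, and the action on the first factor is trivial. By Lemma 3 the natural map is bijective on monomial bases.

For the converse, $|M_2|$ is the number of cycles of $r$. The product of a cycle of length $l$ with itself splits into $l$ cycles. So if some $l>1$, the map for $(Y,r')=(X,r)$ is not injective in degree $2$.

(4) The condition is clearly necessary. Assume it holds. By left nondegeneracy each letter begins at most one fixed pair. There are $|M_2|\ge n$ fixed pairs, so each letter begins exactly one. By (1), $\dim A_d=n$ for all $d\ge1$.

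In particular each $x_ix_j$ equals a unique $x_1x_{k_{ij}}$ in $M$. These relations reduce every word of length $d$ to one of the $n$ words $x_1^{d-1}x_j$, which must therefore form a basis. So the relations form a Gröbner basis, and it is reduced. This gives $(\ast)$. ∎

If $r$ is idempotent and left nondegenerate, the words $r(x_1x_j)$ are distinct and stable, so the condition in (4) holds.

It also holds for non-idempotent solutions. Let $X$ be a finite abelian group with a nilpotent endomorphism $\theta\ne0$, and put
$$r(x,y)=(y,\ \theta x+(1-\theta)y).$$
This left nondegenerate solution multiplies $y-x$ by $-\theta$, so it has period $1$ but is not idempotent. It preserves $\theta x+y$, so $(\ast)$ holds for every enumeration of $X$.

### Proof of Theorem C

Koszulity is Theorem A(b) with $f=t^m$.

Let $r$ be left nondegenerate. It has a *derived solution* of the form $s(x,y)=(y,\sigma_y(x))$. The maps $r$ and $s$ are conjugate by a bijection of $X^2$, and their monoids are in length-preserving bijection; see [CJV, Proposition 3.2] and [CJKV, §2]. So $s$ has period at most $2$, and we may compute the Hilbert series using $s$.

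Write $x\sim y$ if $\sigma_y(x)=x$ and $\sigma_x(y)=y$. Then $s^2(x,y)=(x,y)$ if and only if $x\sim y$, and in that case $s(x,y)=(y,x)$.

On the core for $s$, each generator acts as an involution, so it swaps two adjacent related letters. The core is therefore closed under permuting letters, and any two positions of a core word carry related letters. Conversely, the generators permute the set of all words with this property, so that set is the core. By Lemma 3, $A(X,r)$ has the Hilbert series of
$$P=k[X]/(xy:\ x\not\sim y),$$
where $x=y$ is allowed.

The algebra $P$ is Koszul [Fr], and the Hilbert series of a Koszul algebra determines its Betti numbers. If $r^2=\mathrm{id}$, then $P$ is a polynomial ring, so only finitely many Betti numbers are nonzero. Otherwise $x\not\sim y$ for some $x,y$. The alternating tensor $x\otimes y\otimes x\otimes\cdots$ of length $d$ is then a nonzero element of $\operatorname{Tor}^P_{d,d}(k,k)$ for every $d$, so $A(X,r)$ has infinite global dimension. ∎

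## 4. Proof of Theorem D

### (1) An idempotent solution with no quadratic Gröbner basis

Let $X=\{a_i,b_i:i\in\mathbb Z/23\}$. Call the pairs $a_ib_{i+u}$ with $-1\le u\le7$ *active*. Let $r$ fix all other pairs, and put
$$r(a_ib_{i+u})=\begin{cases}a_{i+11}\,a_{i+11+u},&u=-1,0,1,\\ b_{i+11}\,b_{i+8+u},&u=2,3,4,\\ a_{i+11}\,a_{i+11},&u=5,6,7.\end{cases}$$
Each image has the form $c_{i+11}c_{i+11+e}$ with $c\in\{a,b\}$ and $|e|\le1$. Such a pair is inactive, so $r^2=r$.

**The braid relation.** In a word $xyz$ at most one of $xy$ and $yz$ is active. If neither is, both sides fix the word.

Suppose $xy$ is active, with $x=a_i$. Then $r_2$ fixes $xyz$, so we must show that $r_1$ fixes $r_2r_1(xyz)$. We have $r_1(xyz)=c_{i+11}c_{i+11+e}z$. If its last pair is inactive, we are done. Otherwise $r_2$ replaces the middle letter by one of index $i+22+e$. The first pair then has index difference $11+e\in[10,12]$, so it is inactive.

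Suppose $yz$ is active, with $y=a_i$. We must show that $r_2$ fixes $r_1r_2(xyz)$. We have $r_2(xyz)=xc_{i+11}c_{i+11+e}$. If its first pair is inactive, we are done. Otherwise $x=a_{i+11-u}$ with $-1\le u\le7$, and $r_1$ replaces the middle letter by one of index $i+22-u+e'$ with $|e'|\le1$. The last pair then has index difference $u+e-e'-11\in[-14,-2]$. Modulo $23$ this range misses $[-1,7]$, so the pair is inactive.

**No square can be a leading word.** Let $n=46$ and let $h$ be the number of active pairs. Active pairs never overlap, so Theorem B(1) gives
$$\dim A_2=n^2-h,\qquad \dim A_3=n^3-2nh.$$
Suppose $A$ has a quadratic Gröbner basis for some monomial order and some basis $v_1<\dots<v_n$ of $kX$. There are $h$ leading words of degree two. By inclusion–exclusion, $\dim A_3$ equals $n^3-2nh$ plus the number of words of length three in which both factors of length two are leading words. There are therefore no such words. In particular, no $v_jv_j$ is a leading word.

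**Some square must be a leading word.** Put $\alpha_i=a_{i+1}-a_i$ and $\beta_i=b_{i+1}-b_i$, and let $U$ be their span. The three cases in the definition of $r$ give the following relations in $A$:
$$\alpha_i\beta_i=\alpha_{i+11}^2,\qquad \alpha_i\beta_{i+3}=\beta_{i+11}^2,\qquad \alpha_i\beta_{i+6}=0.\tag{4}$$

Let $j$ be minimal with $U\subseteq\operatorname{span}(v_1,\dots,v_j)$, and let $\eta$ be the coordinate function of $v_j$. Then $\eta|_U\ne0$. The largest quadratic word in $v_1,\dots,v_j$ is $v_jv_j$. Since it is not a leading word, its coefficient in each relation (4) is zero. So the scalars $\eta(\alpha_i),\eta(\beta_i)$ satisfy the equations (4) and are not all zero.

By the second equation, some $\eta(\alpha_i)$ is nonzero. By the first, $\eta(\alpha_{i-11})$ and $\eta(\beta_{i-11})$ are then nonzero. Since $11$ generates $\mathbb Z/23$, all the scalars are nonzero. This contradicts the third equation. ∎

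### (2) Period two in characteristic $p$

Let $G=\mathbb Z/p$. An *arrow* is a pair $(T,c)$ with $T\subset G$ and $c\in G\setminus T$. Its source is $T$ and its target is $T\cup\{c\}$. Let $X$ consist of the translation orbits $[T,c]$ of arrows, together with a symbol $0$.

Call a word *composable* if its letters have representatives forming a path. Nonempty proper subsets of $G$ have trivial stabiliser, so composable words correspond bijectively to translation orbits of paths. On composable pairs define
$$r\big([T,c],[T\cup\{c\},c']\big)=\big([T,c'],[T\cup\{c'\},c]\big),$$
and send every other pair to $(0,0)$. Then $r^3=r$.

On composable triples the braid relation is that of $\mathfrak S_3$. On a composable pair, $r$ preserves the orbits of the initial source and the final target. It follows that both sides of the braid relation send every non-composable triple to $(0,0,0)$. So $(X,r)$ is a solution.

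The composable words of length $p$ are the orderings of $G$ modulo translation. Each $r_i$ preserves this set and its complement, so the set gives a direct summand of the degree $p$ bar complex. In bar degree $j$, a basis of this summand consists of the ordered partitions of $G$ into $j$ nonempty blocks, modulo translation. The differential merges adjacent blocks.

Let $\Sigma\cong S^{p-2}$ be the order complex of the nonempty proper subsets of $G$. The summand is the augmented cellular chain complex of $\Sigma/G$, with bar degree $j$ corresponding to dimension $j-2$. The group $G$ acts freely, and $\Sigma$ is simply connected because $p\ge5$. So $H_1(\Sigma/G;k)=k$ in characteristic $p$. Hence $\operatorname{Tor}^A_{3,p}(k,k)\ne0$, and $A$ is not Koszul. ∎

### (3) Period three

Take $X=\mathbb Z/3$ and $r(x,y)=(y,2y-x)$, so that $r^3=\mathrm{id}$. The relations of the quadratic dual of $A(X,r)$ are the sums over the cycles of $r$:
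$$a^2=b^2=c^2=ab+bc+ca=ba+ac+cb=0.$$
This is the Fomin–Kirillov algebra $\mathcal E_3$, which is not Koszul [R]. So $A(X,r)$ is not Koszul. ∎

The solutions in (2) are degenerate. I have not determined whether left nondegenerate solutions of period $2$ have Koszul algebras in every characteristic.

## References

[AS] N. Andruskiewitsch, H.-J. Schneider, *Pointed Hopf algebras*, arXiv:math/0110136.

[Br] A. Braverman, *On quantum flag algebras*, arXiv:hep-th/9411126.

[BS] E. Brieskorn, K. Saito, *Artin-Gruppen und Coxeter-Gruppen*, Invent. Math. 17 (1972).

[CJKV] I. Colazzo, E. Jespers, Ł. Kubat, A. Van Antwerpen, *Structure algebras of finite set-theoretic solutions of the Yang–Baxter equation*, arXiv:2305.06023.

[CJV] F. Cedó, E. Jespers, C. Verwimp, *Structure monoids of set-theoretic solutions of the Yang–Baxter equation*, arXiv:1912.09710.

[DG] P. Dehornoy, Y. Guiraud, *Quadratic normalization in monoids*, Internat. J. Algebra Comput. 26 (2016).

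[ETW] J. Ellenberg, T. Tran, C. Westerland, *Fox–Neuwirth–Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields*, arXiv:1701.04541.

[F] X. Fang, *On defining ideals and differential algebras of Nichols algebras*, J. Algebra 346 (2011).

[Fr] R. Fröberg, *Determination of a class of Poincaré series*, Math. Scand. 37 (1975).

[GM] T. Gateva-Ivanova, S. Majid, *Quadratic algebras and idempotent braided sets*, arXiv:2409.02939.

[Gu] D. Gurevich, *Algebraic aspects of the quantum Yang–Baxter equation*, Leningrad Math. J. 2 (1991).

[GV] T. Gateva-Ivanova, M. Van den Bergh, *Semigroups of I-type*, J. Algebra 206 (1998).

[JPS] P. Jørgensen, D. Proskurin, Yu. Samoilenko, *The kernel of Fock representations of Wick algebras with braided operator of coefficients*, arXiv:math-ph/0001011.

[L] V. Lebed, *Cohomology of idempotent braidings, with applications to factorizable monoids*, arXiv:1607.08081.

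[PP] A. Polishchuk, L. Positselski, *Quadratic Algebras*, Amer. Math. Soc., 2005.

[R] J.-E. Roos, *Some non-Koszul algebras*, in Advances in Geometry, Progr. Math. 172, Birkhäuser, 1999.

[Sk] S. Skryabin, *On the graded algebras associated with Hecke symmetries*, arXiv:1903.06363.

[Sq] C. Squier, *The homological algebra of Artin groups*, Math. Scand. 75 (1994).
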